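# Superdiffusivity of inhomogeneous quantum walks: The exact spreading law from sums over closed paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear spreading of a homogeneous quantum walk has been explained as interference among Feynman paths. Here we obtain the long-time behavior of the path sum on the line for arbitrary vertex-dependent amplitudes, assuming only that no vertex is a perfect mirror. The time needed to reach a distant vertex is fixed by one analytic function, whose coefficients are sums over closed paths. This gives a necessary and sufficient condition for all absolutely continuous states to have a limiting velocity distribution, and a formula for that distribution. No periodicity, rate of decay, smallness or band structure is required. In a stationary ergodic medium the formula holds, with probability one, for every initial state.

## I. Introduction

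A quantum walk (QW) can cover a distance proportional to the number of steps $m$, whereas an unbiased classical walk covers one of order $\sqrt m$ [1]. For homogeneous QWs the precise statement is Konno's weak limit theorem: if $X_m$ is the position, $X_m/m$ converges in law to an explicit distribution [2,3].

Andrade and da Luz [4] related this behavior to the sum over paths. They wrote the Green's function for arbitrary amplitudes in terms of composed reflection and transmission coefficients. For identical vertices, they then attributed the fast spreading to cancellations between families of paths. For vertex-dependent amplitudes their method gives the state at each fixed $m$, but leaves the long-time behavior open.

Limit theorems are known for several special media. These include periodic ones [5], short-range perturbations of homogeneous half-lines [6], a class with long-range phases [7], and solvable models [8]. Recent work gives velocity bounds for periodic walks [9] and criteria for zero velocity [10].

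More is known for Schrödinger and Jacobi operators [11]. An asymptotic velocity exists for rapidly approximated limit-periodic potentials [12]. It also exists for quasiperiodic potentials under reducibility assumptions, and there it is an inverse density of states [13]. Mahapatra and Chowdhury [14] obtained a similar velocity law for finite-band measures satisfying a Szegő condition. For general Jacobi operators with absolutely continuous spectrum, Chen and Li [15] proved a linear lower bound at all large times, which does not determine the velocity. To our knowledge, all earlier exact laws require special structure in the medium or in its spectrum.

In this work we remove that requirement for QWs. We obtain:

(a) the asymptotic law of the passage time for absolutely continuous states in an arbitrary medium (Theorem 1);

(b) a necessary and sufficient condition for all these states to obey a weak limit theorem, with the limit in closed form (Theorem 2);

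(c) the almost sure weak limit theorem for all initial states in every stationary ergodic medium (Theorem 3).

We use scattering QWs, which are unitarily equivalent to coined ones [16]. Results (a) and (b) need only textbook facts about analytic functions. Result (c) also uses Lance's ergodic theorem.

## II. The sum over paths for arbitrary amplitudes

The basis states are $|\sigma,j\rangle$, with vertex $j\in\mathbb Z$ and direction $\sigma=\pm$. Edge $j$ joins the vertices $j-1$ and $j$. It carries the states $\alpha_j=|+,j\rangle$ and $\beta_j=|-,j-1\rangle$. One step is

$$
U\alpha_j=t_j^+\alpha_{j+1}+r_j^+\beta_j,\qquad
U\beta_{j+1}=r_j^-\alpha_{j+1}+t_j^-\beta_j .
\tag{1}
$$

We assume throughout that $S_j=\begin{pmatrix}t_j^+&r_j^-\\ r_j^+&t_j^-\end{pmatrix}$ is unitary and $t_j^\pm\ne0$. No uniform lower bound on $|t_j^\pm|$ is imposed. The position operator is $X|\sigma,j\rangle=j|\sigma,j\rangle$, and $\Pr_\psi(X_m\in B)=\|1_B(X)U^m\psi\|^2$.

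Let $d\lambda=d\gamma/2\pi$ on the circle $z=e^{i\gamma}$, and write $U=\int\bar z\,dE(z)$. The absolutely continuous and pure point subspaces are $\mathcal H_{ac}$ and $\mathcal H_{pp}$. The projector on the former is $P_{ac}$, and $P_s=1-P_{ac}$.

We use the following facts about analytic functions in the unit disk [17].

- A function that is bounded, or has positive real part, has finite boundary values almost everywhere (a.e.). It is determined by these values on any set of positive measure.
- A uniformly bounded sequence has a subsequence converging in the disk. So does a sequence with positive real part and value 1 at the origin.
- For a uniformly bounded sequence, convergence in the disk implies weak convergence in $L^2(\lambda)$.

The Green's function $G(z)=(1-zU)^{-1}$ sums all paths, with a factor $z$ for each step. By Fatou's theorem on Poisson integrals,

$$
\langle\eta|U^mE(K)P_{ac}|\xi\rangle=\int_K\bar z^{\,m}\Big[\langle\eta|G|\xi\rangle+\overline{\langle\xi|G|\eta\rangle}-\langle\eta|\xi\rangle\Big]d\lambda .
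\tag{2}
$$

*Reflected paths.* Let $f_j(z)$ sum the paths from $\alpha_j$ to their first arrival at $\beta_j$. Let $b_j(z)$ sum those from $\beta_j$ to their first arrival at $\alpha_j$. Up to a factor $z$, these are the composed reflection coefficients of [4]; see also [8,18]. Summing over repeated reflections at vertex $j$ gives

$$
f_j=zr_j^++\frac{z^2t_j^+t_j^-f_{j+1}}{1-zr_j^-f_{j+1}},\qquad
b_{j+1}=zr_j^-+\frac{z^2t_j^+t_j^-b_j}{1-zr_j^+b_j}.
\tag{3}
$$

For $|z|\le1$, unitarity of $S_j$ implies that both maps send the closed disk into itself. Iterating them from the value 0 at ever more distant edges reproduces ever more Taylor coefficients of $f_j$ and $b_j$. Hence these functions are analytic, bounded by 1, and zero at the origin.

Consider the stationary equations for amplitudes $A_j$ on $\alpha_j$ and $B_j$ on $\beta_j$,

$$
\binom{A_{j+1}}{B_j}=zS_j\binom{A_j}{B_{j+1}} .
\tag{4}
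$$

For $z\ne0$ their solution space is two-dimensional. For $|z|=1$ and any two solutions, $A_j\bar A_j'-B_j\bar B_j'$ is independent of $j$. By (3), one solution for $j\ge0$ is $(A_j,B_j)=u_j(1,f_j)$, where

$$
u_L(z)=\prod_{j=0}^{L-1}\frac{zt_j^+}{1-zr_j^-f_{j+1}(z)} .
\tag{5}
$$

Therefore, a.e. on the circle,

$$
|u_L|^2(1-|f_L|^2)=1-|f_0|^2 .
\tag{6}
$$

Define the subsets $\Sigma_+=\{|f_0|<1\}$ and $\Sigma_-=\{|b_0|<1\}$ of the circle. We call the side $\pm$ *open* if $\lambda(\Sigma_\pm)>0$. Every statement about the right side has a mirror image under $\alpha_j\leftrightarrow\beta_{-j}$.

*Escaping paths.* Let $\xi$ be supported on the edges $|j|<J$, and let $L\ge J$. Cut a path from $\xi$ to $\beta_L$ at its last visit to $\alpha_L$. Cut a path from $\alpha_L$ to $\xi$ at its first visit to $\beta_L$. Together with (1), this gives

$$
\begin{aligned}
\langle\alpha_L|G|\xi\rangle&=a\,u_L,&\langle\beta_L|G|\xi\rangle&=a\,f_Lu_L,\\
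\langle\xi|G|\beta_L\rangle&=\tilde a\,\kappa_Lu_L,&\langle\xi|G|\alpha_L\rangle&=\tilde a\,\kappa_Lf_Lu_L .
\end{aligned}
\tag{7}
$$

Here $a(z)$ and $\tilde a(z)$ do not depend on $L$, and $\kappa_L=\prod_{j=0}^{L-1}t_j^-/t_j^+$ is a constant phase.

Put $W_+\xi=a\sqrt{1-|f_0|^2}$ on the circle, and define $W_-\xi$ by mirror symmetry. The boundary values of $g=G\xi$ satisfy $g-\xi=zUg$ componentwise. Sum the squared moduli of this equation over the outputs of the vertices $-J,\dots,J-1$. Using (6) and (7), we get

$$
|W_+\xi|^2+|W_-\xi|^2=2\,\mathrm{Re}\langle\xi|G|\xi\rangle-\|\xi\|^2 .
$$

By (2), the maps $W_\pm$ therefore extend to contractions from the whole Hilbert space into $L^2(\Sigma_\pm)$, and

$$
\|E(K)P_{ac}\psi\|^2=\int_K\big(|W_+\psi|^2+|W_-\psi|^2\big)d\lambda .
\tag{8}
$$

Since $GU=(G-1)/z$, we have $W_\pm U=\bar zW_\pm$, and so $W_\pm E(K)=1_KW_\pm$. For example, $\langle\alpha_0|G|\alpha_0\rangle=1/(1-b_0f_0)$ gives

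$$
W_+\alpha_0=\frac{\sqrt{1-|f_0|^2}}{1-b_0f_0},\qquad
W_-\alpha_0=\frac{f_0\sqrt{1-|b_0|^2}}{1-b_0f_0}.
\tag{9}
$$

*Closed paths.* Let $U_L$ be the compression of $U$ to the edges $1,\dots,L-1$. Let $T_L(z)$ sum the paths from $\alpha_0$ to $\alpha_L$ whose intermediate states lie on these edges. This is a composed transmission coefficient in the sense of [4]. It is given by (5) with $f_j$ replaced by the solution $\tilde f_j$ of (3) that has $\tilde f_L=0$.

Eliminate the edges of $1-zU_L$ one at a time, starting from the right. The Schur complement on edge $j$ has determinant $1-zr_{j-1}^-\tilde f_j$, which does not vanish for $|z|\le1$. Hence

$$
T_L(z)=\frac{z^L\,t_0^+\cdots t_{L-1}^+}{\det(1-zU_L)} .
\tag{10}
$$

The central quantity of this paper is

$$
D_L(z)=\frac{zT_L'(z)}{L\,T_L(z)}=1+\sum_{n\ge1}\frac{\operatorname{Tr}U_L^n}{L}\,z^n .
\tag{11}
$$

The first form is the amplitude-weighted duration of the crossing paths per unit length, a discrete version of the traversal time of [19]. The second form sums the closed paths in the segment. Their equality is a relation of Thouless type [20].

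Each of the $2(L-1)$ eigenvalues $\mu$ of $U_L$ has $|\mu|\le1$, so $\mathrm{Re}[z\mu/(1-z\mu)]>-1/2$ in the disk. Thus $\mathrm{Re}\,D_L>0$ and $D_L(0)=1$. Every sequence of lengths therefore has a subsequence along which $D_L$ converges in the disk. Every limit $D$ satisfies $\int\mathrm{Re}\,D\,d\lambda\le1$, by Fatou's lemma. When both sides are needed we write $U_L^\pm$ and $D_L^\pm$, with the minus sign for the mirror image.

We need two more relations. For $|c|<1$, let $b_j^c$ solve the second recurrence in (3) with $b_0^c=c$. It is analytic and bounded by 1. Equation (4) has the solution $Y_j(b_j^c,1)$, where $Y_0=1$ and $Y_{j+1}=Y_j(1-zr_j^+b_j^c)/(zt_j^-)$.

The solutions with $(A_0,B_L)=(1,0)$ and $(0,1)$ form a basis. They have $A_L=T_L$ and $A_L=b_L^0$, respectively. Expanding $u_j(1,f_j)$ in this basis gives

$$
u_L=\frac{T_L}{1-b_L^0f_L}.
\tag{12}
$$

On the circle, the conservation law gives $|Y_L|^2(1-|b_L^c|^2)=1-|c|^2$ and $u_L\bar Y_L(\overline{b_L^c}-f_L)=\bar c-f_0$. Combining these with (6), we find on $\Sigma_+$

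$$
\big|f_L-\overline{b_L^c}\big|\le\delta_c\sqrt{1-|f_L|^2},\qquad
\delta_c=\frac{|f_0-\bar c|}{\sqrt{(1-|f_0|^2)(1-|c|^2)}} .
\tag{13}
$$

## III. Results and Discussion

We begin with the passage time, for which no further assumption on the medium is needed.

**Theorem 1.** *Let $L\to\infty$ along any sequence for which $D_L\to D$ in the disk. Then $D$ is real and positive a.e. on $\Sigma_+$. If $m/L\to\tau\in(0,\infty)$ with $\tau\ne1$, then for every $\psi\in\mathcal H_{ac}$*

$$
\Pr\nolimits_\psi(X_m\ge L)\longrightarrow\int_{\Sigma_+\cap\{D<\tau\}}|W_+\psi|^2\,d\lambda .
\tag{14}
$$

Thus the component that escapes to the right at the spectral point $z$ passes vertex $L$ at time $LD(z)+o(L)$.

Convergence in the disk only involves closed paths of fixed length, whereas (14) involves paths whose length is of order $L$. To connect the two, we must turn convergence in the disk into convergence on the circle. The tool is the following inequality.

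**Lemma 1.** *Let $p_n,q_n$ be analytic and bounded by 1, with $p_n\to p$ in the disk. For every measurable subset $K$ of the circle,*

$$
\limsup\|p_n-p\|_{L^2(K)}\le\limsup\|p_n-\bar q_n\|_{L^2(K)} .
$$

*Proof.* Put $h_n=p_n-p$. Both $h_n$ and $h_nq_n$ are uniformly bounded and tend to zero in the disk. They therefore tend to zero weakly in $L^2(\lambda)$. Now write

$$
\int_K|h_n|^2d\lambda=\int_Kh_n(\bar p_n-q_n)\,d\lambda+\int_Kh_nq_n\,d\lambda-\int_Kh_n\bar p\,d\lambda .
$$

The last two terms tend to zero. Applying the Cauchy–Schwarz inequality to the first proves the claim. ∎

The next lemma is closely related to the theorems of Breimesser and Pearson and of Remling [21]. The idea of comparing $f_0$ with a constant on small sets, through an invariant like (13), comes from that work. We need norm convergence, so we give a direct proof.

**Lemma 2.** *If $f_L\to f$ in the disk along a sequence, then $f_L\to f$ in $L^2(\Sigma_+)$, and $|f|<1$ a.e. on $\Sigma_+$.*

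*Proof.* Fix $\epsilon>0$. Split $\Sigma_+$ into countably many disjoint sets $K$, on each of which $\delta_c\le\epsilon$ for a suitable constant $c$. Lemma 1 and (13) give $\limsup\int_K|f_L-f|^2d\lambda\le\epsilon^2\lambda(K)$. The integrands are bounded by 4, so these estimates can be summed over $K$. Letting $\epsilon\to0$ proves the first claim.

For the second, pass to a subsequence with $b_L^0\to b$ in the disk. Let $N=\Sigma_+\cap\{|f|=1\}$. By (13), $b_L^0\to\bar f$ in measure on $N$. Also $b_L^0\to b$ weakly, so $1-bf=0$ a.e. on $N$. This bounded analytic function equals 1 at the origin, so $\lambda(N)=0$. ∎

Along such a sequence, (6) gives

$$
|u_L|^2\to\rho=\frac{1-|f_0|^2}{1-|f|^2}\in(0,\infty)\quad\text{in measure on }\Sigma_+ .
\tag{15}
$$

For real $s\neq0$, write $z_L=ze^{is/L}$. If $\varphi_L\to\varphi$ in measure on a set, then also $\varphi_L(z_L)\to\varphi(z)$ in measure on that set. This holds because rotations preserve $\lambda$ and act continuously, in measure, on any fixed function or set.

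**Lemma 3.** *If $f_L\to f$ and $D_L\to D$ in the disk, then $D$ is real and positive a.e. on $\Sigma_+$, and*

$$
u_L(z_L)/u_L(z)\to e^{isD(z)}\quad\text{in measure on }\Sigma_+ .
\tag{16}
$$

*Proof.* By (5), the ratio equals $e^{isH_L(z)}$, where each $H_L$ is bounded and analytic and $H_L(0)=1$. Let $\ell_L=\log(1-b_L^0f_L)$, with the principal branch. Equations (11) and (12) give

$$
H_L(z)=\int_0^1D_L(ze^{isy/L})\,dy+\frac{\ell_L(z)-\ell_L(z_L)}{is}.
$$

Since $|b_L^0f_L|\le|z|$, the $\ell_L$ are uniformly bounded on compact subsets of the disk, and so are their derivatives. Hence $H_L\to D$ in the disk. Since $|\mathrm{Im}\,\ell_L|\le\pi/2$, we also have $\mathrm{Re}\,H_L\ge-\pi/|s|$. On the circle,

$$
\mathrm{Im}\,H_L=-s^{-1}\ln|u_L(z_L)/u_L(z)| ,
$$

and by (15) this tends to zero in measure on $\Sigma_+$.

Take $p_L=q_L=(H_L+1+\pi/|s|)^{-1}$. These functions are bounded by 1, and $|p_L-\bar p_L|\le2|\mathrm{Im}\,H_L|$. Lemma 1 shows that $p_L\to(D+1+\pi/|s|)^{-1}$ in $L^2(\Sigma_+)$. Thus $H_L\to D$ in measure on $\Sigma_+$, which proves (16) and shows that $D$ is real there. Finally, $\mathrm{Re}\,D\ge0$, and $D\ne0$ a.e. because $D(0)=1$. ∎

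*Proof of Theorem 1.* It suffices to show that every subsequence has a further subsequence along which (14) holds. By Lemma 2 we may assume that $f_L\to f$ in the disk and a.e. on $\Sigma_+$. Then $\sup_L(1-|f_L|^2)^{-1}$, taken along this subsequence, is finite a.e. on $\Sigma_+$. The set $\{D=\tau\}$ is null, because $D(0)=1\ne\tau$.

First suppose that $\psi=E(\Sigma_+)\psi$. The square roots of both sides of (14) are 1-Lipschitz in $\psi$, so we may work with a dense set of vectors. We take $\psi=E(K)P_{ac}\xi$, where $\xi$ is finitely supported and $K\subset\Sigma_+$ is a set on which $a$, $\tilde a$ and the above supremum are bounded. By (6), the $u_L$ are then uniformly bounded on $K$.

Write $\hat y(k)=\int\bar z^ky\,d\lambda$. By (2) and (7), the amplitudes $\langle\alpha_L|U^k\psi\rangle$ and $\langle\beta_L|U^k\psi\rangle$ are the $k$th Fourier coefficients of

$$
1_K\big(au_L+\overline{\tilde a\kappa_Lf_Lu_L}\big)
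\quad\text{and}\quad
1_K\big(af_Lu_L+\overline{\tilde a\kappa_Lu_L}\big),
\tag{17}
$$

respectively.

Let $h_L$ be any of $a$, $af_L$, $\tilde a$, $\tilde af_L$, and let $h$ be its limit on $K$. Put $y_L=1_Kh_Lu_L$. Parseval's identity, (15), (16) and bounded convergence give

$$
\sum_{k\in\mathbb Z}|\hat y_L(k)|^2e^{isk/L}=\int y_L(z_L)\overline{y_L(z)}\,d\lambda\longrightarrow\int_K|h|^2\rho\,e^{isD}d\lambda .
\tag{18}
$$

By Lévy's continuity theorem, the measure with weights $|\hat y_L(k)|^2$ at the points $k/L$ converges weakly. Its limit is the image of $1_K|h|^2\rho\,d\lambda$ under $D$, and has no mass on $(-\infty,0]$ or at $\tau$.

Complex conjugation reverses the sign of $k$. Hence the coefficients with $k\ge0$ of the conjugated terms in (17) tend to zero in $\ell^2$, and these terms can be dropped.

Probability enters the region $X\ge L$ only through $\alpha_L$ and leaves it only through $\beta_L$. Therefore

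$$
\Pr\nolimits_\psi(X_m\ge L)=\Pr\nolimits_\psi(X_0\ge L)+\sum_{k=1}^m\Big(|\langle\alpha_L|U^k\psi\rangle|^2-|\langle\beta_L|U^k\psi\rangle|^2\Big).
$$

The first term tends to zero. By (18), the sum tends to

$$
\int_{K\cap\{D<\tau\}}|a|^2\rho\,(1-|f|^2)\,d\lambda=\int_{K\cap\{D<\tau\}}|a|^2(1-|f_0|^2)\,d\lambda ,
$$

which is (14).

Now suppose that $E(\Sigma_+)\psi=0$. By (8), $W_+\psi=0$ and $\psi=E(\Sigma_-)\psi$. Fix $\tau'>1$ and put $L'=\lfloor m/\tau'\rfloor$. Apply the mirror image of the case just proved, along any subsequence with $D^-_{L'}\to\tilde D$. Markov's inequality gives $\lambda(\Sigma_-\cap\{\tilde D\ge\tau'\})\le1/\tau'$, whichever limit $\tilde D$ occurs. Hence

$$
\limsup\Pr\nolimits_\psi(X_m\ge0)\le\sup_{\lambda(B)\le1/\tau'}\|E(B)\psi\|^2 .
$$

The right side tends to zero as $\tau'\to\infty$, since $\psi\in\mathcal H_{ac}$. So this component contributes to neither side of (14), and the triangle inequality gives the general case. ∎

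The same Markov estimate, applied to both sides, shows that

$$
\limsup_{m\to\infty}\Pr\nolimits_\psi(|X_m|<\epsilon m)\le\sup_{\lambda(B)\le2\epsilon}\|E(B)\psi\|^2
\tag{19}
$$

for every medium, every $\psi\in\mathcal H_{ac}$ and $0<\epsilon<1$. This is an explicit QW counterpart of the lower bound in [15]. Theorem 1 also decides when the spreading has a limit.

**Theorem 2.** *The following are equivalent.*

*(i) On each open side, $L^{-1}\operatorname{Tr}(U_L^\pm)^n$ converges as $L\to\infty$, for every $n\ge1$.*

*(ii) $X_m/m$ converges in law for every normalized $\psi\in\mathcal H_{ac}$.*

*When they hold, let $D_\pm=\lim D_L^\pm$ on the open sides. For every normalized $\psi\in\mathcal H_{ac}\oplus\mathcal H_{pp}$ and every bounded continuous function $F$,*

$$
\lim_{m\to\infty}\Big\langle F\Big(\frac{X_m}{m}\Big)\Big\rangle
=F(0)\|P_s\psi\|^2+\sum_\pm\int_{\Sigma_\pm}F\Big(\pm\frac1{D_\pm}\Big)|W_\pm\psi|^2\,d\lambda .
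\tag{20}
$$

*Proof.* By (11) and compactness, (i) means that $D_L^\pm$ converges in the disk on each open side.

Assume (i), and let $\psi\in\mathcal H_{ac}$. For $x>0$ with $x\ne1$, Theorem 1 with $L=\lceil xm\rceil$ gives

$$
\Pr\nolimits_\psi(X_m/m\ge x)\to\int_{\Sigma_+\cap\{1/D_+>x\}}|W_+\psi|^2d\lambda .
$$

If the right side is not open, the limit is zero, as one sees by passing to subsequences. The left tail is treated in the same way. With (8), this proves (20) on $\mathcal H_{ac}$, and hence (ii).

The limits of both tails are unchanged if we add to $\psi$ a singular vector $\phi$ such that

$$
\Pr\nolimits_\phi(|X_m|\ge\epsilon m)\to0\quad\text{for all }\epsilon>0 .
\tag{21}
$$

The additional mass then sits at zero. The vectors satisfying (21) form a closed subspace that contains every eigenvector, so (20) follows.

Conversely, assume (ii) and let the right side be open. Let $D$ and $\tilde D$ be two limit points of $D_L$. Take $\psi$ proportional to $E(K)P_{ac}\alpha_0$, where $K\subset\Sigma_+$ has positive measure. By (9), $W_+\psi\ne0$ a.e. on $K$.

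For all but countably many $\tau$, (ii) implies that $\Pr_\psi(X_{\lfloor\tau L\rfloor}\ge L)$ converges along the full sequence of lengths. By (14), $D$ and $\tilde D$ then have the same distribution under $|W_+\psi|^2d\lambda$. This would be impossible for $K=\Sigma_+\cap\{D<q<\tilde D\}$. So that set is null for every rational $q$, and likewise with $D$ and $\tilde D$ exchanged. Thus $D=\tilde D$ a.e. on $\Sigma_+$, and therefore in the disk. The left side is identical. ∎

Condition (i) is easy to check, because a closed path of length $n$ involves only nearby vertices. It holds for every almost periodic sequence $S_j$, since polynomials in its translates have mean values. This covers all limit-periodic walks, and all continuous quasiperiodic walks at every frequency and phase. The two half-lines may be different.

Moreover, for two media $S_j$ and $S_j'$,

$$
|\operatorname{Tr}U_L^n-\operatorname{Tr}(U_L')^n|\le2n\sum_{j=0}^{L-1}\|S_j-S_j'\| .
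$$

So a perturbation that tends to zero at infinity, however slowly, preserves the limits $D_\pm$. It may change the sets $\Sigma_\pm$ and the weights in (20), but it does not change the velocity at a given $z$.

Theorem 2 omits singular continuous states. In a statistically homogeneous medium they can be included.

**Theorem 3.** *Let $(S_j)_{j\in\mathbb Z}$ be a stationary ergodic sequence. With probability one, (20) holds for all normalized $\psi$, with*

$$
D_+(z)=D_-(z)=\mathbb E\,\frac{1+b_0(z)f_0(z)}{1-b_0(z)f_0(z)},\qquad|z|<1 .
\tag{22}
$$

*Proof.* Up to a boundary error $O(n)$, $\operatorname{Tr}U_L^n$ is the sum of $\langle\alpha_j|U^n|\alpha_j\rangle+\langle\beta_j|U^n|\beta_j\rangle$ over the segment. Both diagonal entries of $G$ on edge 0 equal $1/(1-b_0f_0)$. Birkhoff's theorem therefore gives (i) and (22). It remains to prove that, almost surely, (21) holds for every singular $\phi$.

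Let $\hat\sigma|\sigma,j\rangle=\sigma|\sigma,j\rangle$. By (1), $X-UXU^\dagger=\hat\sigma$, so

$$
U^{-m}XU^m=X+mV_m,\qquad V_m=\frac1m\sum_{k=1}^mU^{-k}\hat\sigma U^k .
\tag{23}
$$

Consider the essentially bounded random operators on which a shift of the medium acts as a lattice translation. They form a von Neumann algebra containing $U$, $\hat\sigma$ and $P_s$. It carries the faithful normal tracial state [22]

$$
\operatorname{tr}B=\tfrac12\,\mathbb E\big[\langle\alpha_0|B|\alpha_0\rangle+\langle\beta_0|B|\beta_0\rangle\big].
$$

Lance's theorem [23] states that time averages under an automorphism preserving a faithful normal state converge almost uniformly. Here this means that the algebra contains an element $Q$ and projectors $e_k$ such that $\operatorname{tr}(1-e_k)\le2^{-k}$ and $\|(V_m-Q)e_k\|\to0$ for each $k$.

For each basis vector $\eta$, the sum $\sum_k\|(1-e_k)\eta\|^2$ has finite expectation. Thus $e_k\to1$ strongly, almost surely. Since $\|V_m\|\le1$, also $V_m\to Q$ strongly, almost surely. The limit is self-adjoint and has norm at most 1. It commutes with $U$, because $\|U^\dagger V_mU-V_m\|\le2/m$. The trace property now gives

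$$
\operatorname{tr}(Q^2P_s)=\lim_m\operatorname{tr}(V_mP_sQ)=\operatorname{tr}(\hat\sigma P_sQ)=\tfrac12\,\mathbb E\operatorname{Tr}(CP_sQ).
\tag{24}
$$

Here $C=|\alpha_0\rangle\langle\alpha_0|-|\beta_0\rangle\langle\beta_0|=\Pi-U\Pi U^\dagger$, where $\Pi$ projects on $X\ge0$.

We show that the last trace vanishes, using a finite-rank argument of the kind found in [24]. For an arc $I$ of length $|I|$, let $\Lambda$ project on the span of $E(I)\alpha_0$ and $E(I)\beta_0$. Then $CE(I)=C\Lambda$, and

$$
|\operatorname{Tr}(CE(I)Q)|=\big|\operatorname{Tr}\big[\Pi(\Lambda-U^\dagger\Lambda U)Q\big]\big|\le\|U\Lambda-\Lambda U\|_1\le4|I| .
$$

The last step holds because $\Lambda$ has rank at most 2, and $U$ differs from a scalar by at most $|I|$ on the range of $E(I)$.

The measure $\operatorname{Tr}(CE(\cdot)Q)$ is therefore absolutely continuous. Since $P_s=E(N)$ for a null set $N$, (24) vanishes. By faithfulness, $QP_s=0$ almost surely.

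Finally, let $\phi$ be singular and $\xi$ finitely supported. By (23), $\|XU^m\xi\|/m\to\|Q\xi\|\le\|\xi-\phi\|$. Chebyshev's inequality gives

$$
\limsup\Pr\nolimits_\phi(|X_m|\ge\epsilon m)^{1/2}\le(1+1/\epsilon)\,\|\xi-\phi\| .
$$

Letting $\xi\to\phi$ proves (21). ∎

For a finitely supported initial state, $|X_m|\le m+O(1)$. So whenever (20) applies, it also gives the limits of all moments of $X_m/m$. In particular, the standard deviation $\Delta$ studied in [4] has an exact asymptotic slope. For the initial state $\alpha_0$ in an ergodic medium, (9) shows that $\lim\langle X_m^2\rangle/m^2$ is positive exactly when at least one side is open.

We close with four examples. In all of them $r_j^\pm=\pm r_j$ and $t_j^\pm=\sqrt{1-r_j^2}$, with $0\le r_j<1$. Then $R_j=f_j/z$ obeys

$$
R_j=\frac{r_j+z^2R_{j+1}}{1+r_jz^2R_{j+1}},
$$

which is the Schur algorithm in the variable $z^2$. We can therefore use a theorem of Lukić [25]. In our notation it says that if $\sup r_j<1$ and $\sum_{j\ge0}|r_{j+1}-r_j|^2<\infty$, then $\Sigma_+=\{|\sin\gamma|>\limsup_{j\to\infty}r_j\}$ up to a null set.

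*Identical vertices.* Here $u_L=\zeta^L$, with $\zeta+\zeta^{-1}=(z+z^{-1})/t$. Hence

$$
D=\frac{z\zeta'}{\zeta}=\frac{1-z^2}{\sqrt{(1-z^2)^2+4r^2z^2}},
$$

and the speed is $\sqrt{1-r^2/\sin^2\gamma}$ for $|\sin\gamma|>r$. For $r>0$, Eqs. (9) and (20) give the density $r(1+v)/[\pi(1-v^2)\sqrt{t^2-v^2}]$ on $|v|<t$. This recovers Konno's law [2].

*A slowly modulated medium.* Let $r_j=\varrho(|j|^\nu)$, where $0<\nu<1/2$ and $\varrho$ is smooth and 1-periodic with values in $[0,1)$. Closed paths of fixed length see a nearly constant medium far from the origin, and $j^\nu$ is equidistributed modulo 1. So (i) holds, and $D_\pm$ is the average of the homogeneous functions. On $\Sigma_\pm=\{|\sin\gamma|>\max\varrho\}$ the speed is

$$
v(\gamma)=\left[\int_0^1\frac{dx}{\sqrt{1-\varrho(x)^2/\sin^2\gamma}}\right]^{-1}.
\tag{25}
$$

For nonconstant $\varrho$, this medium is neither almost periodic nor asymptotically periodic.

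*Linear spreading with no limit law.* Let $r_j=\frac12+\frac14\sin\ln(1+|j|)$. Both sides are open by [25]. However, $\operatorname{Tr}U_L^2=-2\sum_{j=1}^{L-1}r_{j-1}r_j$, so

$$
-\frac{\operatorname{Tr}U_L^2}{2L}=\frac9{32}+\frac14\,\mathrm{Im}\frac{L^i}{1+i}-\frac1{32}\,\mathrm{Re}\frac{L^{2i}}{1+2i}+o(1).
$$

This does not converge. By Theorem 2, some absolutely continuous state has no limit law, although it spreads linearly by (19).

*Sparse barriers.* The last example shows that Theorem 2 cannot be extended to singular continuous states in general. Let $r_j=1/\sqrt2$ at $j=\pm L_k$ and $r_j=0$ elsewhere, and start from $\alpha_0$.

With only the first $k$ pairs of barriers present, all but $1/k$ of the probability has left them by some time $m_k\ge L_k$. This is because the determinant in (10) has no zero in the closed disk, so the compression of $U$ to any segment has spectral radius below 1. Choose $L_{k+1}\ge(k+1)m_k$. At time $L_{k+1}$, nearly all the probability has $|X_m|/m$ close to 1. At time $2L_{k+1}$, about half has been reflected back and has $X_m/m$ close to 0. So there is no limit law. Yet the barriers have zero density, and (i) holds with $D_\pm\equiv1$.

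## IV. Conclusion

The path sum determines the linear spreading of a QW on the line even when the vertices are all different. The reflected paths select the spectral points at which the walker escapes, and give their weights. The closed paths give the velocities. Their spatial averages converge on the open sides exactly when all absolutely continuous states have a limit law. In stationary ergodic media, the law holds almost surely for every state.

The argument provides no rate of convergence, and it uses the fact that each edge carries one state in each direction. Extending it to graphs with several channels remains open.

## References

[1] J. Kempe, Contemp. Phys. **44**, 307 (2003).

[2] N. Konno, Quantum Inf. Process. **1**, 345 (2002); J. Math. Soc. Japan **57**, 1179 (2005).

[3] G. Grimmett, S. Janson, and P. F. Scudo, Phys. Rev. E **69**, 026119 (2004).

[4] F. M. Andrade and M. G. E. da Luz, *Superdiffusivity of quantum walks: A Feynman sum-over-paths description*, Phys. Rev. A **86**, 042309 (2012); see also Phys. Rev. A **84**, 042343 (2011).

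[5] A. Ahlbrecht, H. Vogts, A. H. Werner, and R. F. Werner, J. Math. Phys. **52**, 042201 (2011); D. Damanik, J. Fillman, and D. C. Ong, arXiv:1505.07292.

[6] A. Suzuki, Quantum Inf. Process. **15**, 103 (2016); S. Richard, A. Suzuki, and R. Tiedra de Aldecoa, Lett. Math. Phys. **109**, 61 (2019).

[7] K. Wada, arXiv:1901.10362.

[8] N. Konno and E. Segawa, arXiv:1305.1722.

[9] H. Abdul-Rahman, T. A. Jackson, and D. C. Ong, arXiv:2606.27740.

[10] H. Abdul-Rahman, T. A. Jackson, and Y. Salah, arXiv:2604.20654; C. Cedzich, J. Fillman, and L. Velázquez, arXiv:2603.03114.

[11] D. Damanik, T. Malinovitch, and G. Young, *What is ballistic transport?*, arXiv:2403.19618.

[12] J. Fillman, Commun. Math. Phys. **350**, 1275 (2017); M. Gomez Solis, arXiv:2611.01303.

[13] I. Kachkovskiy, Commun. Math. Phys. **345**, 659 (2016); L. Ge and I. Kachkovskiy, arXiv:2009.02896.

[14] Mahapatra and Chowdhury, preprint (December 2026), as stated in Sec. 1.3 of [15].

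[15] C. Chen and Y. Li, *Pointwise ballistic transport for one-dimensional Jacobi operators*, arXiv:2612.48159.

[16] F. M. Andrade and M. G. E. da Luz, Phys. Rev. A **80**, 052301 (2009).

[17] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, New York, 1970).

[18] F. A. Grünbaum, L. Velázquez, A. H. Werner, and R. F. Werner, Commun. Math. Phys. **320**, 543 (2013).

[19] D. Sokolovski and L. M. Baskin, Phys. Rev. A **36**, 4604 (1987).

[20] D. J. Thouless, J. Phys. C **5**, 77 (1972).

[21] S. V. Breimesser and D. B. Pearson, Math. Phys. Anal. Geom. **3**, 385 (2000); C. Remling, Ann. Math. **174**, 125 (2011); for the unitary case, J. Breuer, E. Ryckman, and M. Zinchenko, arXiv:0902.1571.

[22] R. Carmona and J. Lacroix, *Spectral Theory of Random Schrödinger Operators* (Birkhäuser, Boston, 1990); D. Lenz, N. Peyerimhoff, and I. Veselić, Math. Phys. Anal. Geom. **10**, 1 (2007).

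[23] E. C. Lance, Invent. Math. **37**, 201 (1976).

[24] D. Voiculescu, J. Operator Theory **2**, 3 (1979).

[25] M. Lukić, *Square-summable variation and absolutely continuous spectrum*, arXiv:1303.4161, Theorem 1.1.
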